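\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
           {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{{\bf Approximate Hamiltonian spaces:\\ existence and failure of convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
We study moment maps on closed symplectic manifolds which satisfy their
defining equation up to an error tending to zero. For an arbitrary Poisson
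manifold as target, with the error measured in $L^2$, we prove that the
limiting Duistermaat--Heckman measures are exactly the compactly supported
invariant probability measures. For a compact semisimple group, with the error
measured uniformly in all iterated brackets, we prove that the limiting moment
images are exactly the compact connected invariant sets. In particular,
convexity is unstable for ordinary, Poisson--Lie and group valued moment maps.
\end{abstract}

\section{Introduction}

Moment maps may take values in the dual $\g^*$ of a Lie algebra, in a dual
Poisson--Lie group \cite{Lu}, in the group itself \cite{AMM}, or in the
homogeneous space of a Manin pair \cite{AK}. Iglesias Ponte and Xu \cite{IX}
placed all these theories within one definition, that of a Hamiltonian space
for a Manin pair over a manifold (see also \cite{BIS}). In their framework every
Poisson manifold $S$ is a target for moment maps, and every Poisson map
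$J:X\to S$ is a Hamiltonian space.

\medskip
Closed symplectic Hamiltonian spaces are scarce. For a compact group the moment
image is given by a convex polytope \cite{Ki}, the push-forward of the Liouville
measure is governed by the Duistermaat--Heckman theorem \cite{DH}, and many
manifolds carry no nontrivial action at all. For a general target there are two
elementary constraints. The push-forward measure is invariant under Hamiltonian
flows, and the image of a connected space is connected and invariant. These two
constraints persist approximately when the moment map equation holds
approximately. One may ask whether any others do.

\medskip
Earlier work on approximate bracket relations has mostly found rigidity.
Extending a theorem of Cardin and Viterbo \cite{CV}, Humili\`ere \cite{Hu}
proved that a smooth uniform limit of approximate moment maps is a moment map.
Zapolsky \cite{Za} showed that almost commuting functions on a closed surface
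are close to commuting ones. On the quantum side, Kazhdan \cite{Ka} and Ioos,
Kazhdan and Polterovich \cite{IKP} proved stability theorems for almost
representations of compact groups and Lie algebras. The quantum counterpart of
our question about measures is Connes' embedding problem, which asks whether
every trace can be approximated by matrices. Its answer is negative \cite{MIP}.

\medskip
We prove that, in two natural senses of approximation, the elementary
constraints are the only ones. Let $S$ be any Poisson manifold, with no
assumption of regularity or integrability. Theorem \ref{existence} states that
a compactly supported probability measure on $S$ is the Duistermaat--Heckman
measure of a sequence of approximate moment maps, with error tending to zero in
$L^2$, if and only if it is invariant. The source can be \emph{any} closed
symplectic manifold of dimension at least $\operatorname{rank}S+6$.

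\medskip
For a compact semisimple group $G$ we can make the error uniformly small, in all
iterated brackets simultaneously. Theorem \ref{images} states that the limits of
the images of such maps are exactly the compact connected invariant subsets of
$\g^*$. Thus Kirwan's theorem has no approximate version, and the moment map
equation is not stable in the sense of Ulam. The phenomenon is not confined to
sets of small volume. By Theorem \ref{measures}, every closed symplectic
manifold of dimension at least ten carries three functions which satisfy the
relations of $\mathfrak{su}(2)$ up to $\eps$ everywhere, and whose squares add
up to nearly $1$ outside a set of volume $\eps$.

\medskip
Both constructions use Guth's polydisc embeddings \cite{Gu}. In the first one we
replace the holonomy of the symplectic foliation by bijections of finite sets,
an idea familiar from the soficity of treeable equivalence relations \cite{EL}.
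The second one is a staircase of small steps whose errors have disjoint
supports, and it recalls Voiculescu's argument on quasidiagonality \cite{Vo}.
We do not decide which targets have exact compact Hamiltonian spaces. For a
general target we control only single brackets, and only in $L^2$, so the
analogy with Connes' problem is limited to that extent.

\medskip
Section 2 collects the normal forms and embedding theorems that we need. In
Section 3 we define asymptotic moment maps and prove the existence theorem.
Section 4 treats compact groups, and ends with the consequences for
Poisson--Lie and group valued moment maps.

\section{Preliminaries}

\subsection{Hamiltonian spaces and invariant measures}

Let $(S,\Pi_S)$ be a Poisson manifold. We fix a proper embedding
$S\subset\rr^N$, with coordinates $x_1,\dots,x_N$, and use it to measure
tensors. The set of points of rank $2r$ is denoted by $S_r$. If $(X,\Pi_X)$ is
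symplectic and $J:X\to S$ is smooth, the \textbf{defect} of $J$ at $x$ is
\[
\Delta J(x)=J_*\Pi_X(x)-\Pi_S(J(x)).
\]
If it vanishes identically, then $X$ is a Hamiltonian space for the Manin pair
$(T^*S\oplus TS,T^*S)$ defined by $\Pi_S$ \cite{IX}. For closed $X$ we write
$m_X$ for the Liouville measure, normalized to have mass one.

\begin{defn}
A finite, compactly supported Borel measure $\nu$ on $S$ is \textbf{invariant}
if $\int\{f,g\}\,d\nu=0$ for all $f,g\in C^\infty(S)$.
\end{defn}

Equivalently, $\nu$ is preserved by the flows of compactly supported
Hamiltonians. These flows preserve $S_r$, so the restriction of an invariant
measure to $S_r$ is invariant. On measures supported in a fixed compact set we
use the bounded Lipschitz distance. It metrizes weak convergence and is
dominated by the total variation distance.

\begin{numex}
The Liouville measure of a compact leaf is invariant. So is the Haar measure of
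a torus with a constant Poisson structure, which need not have compact leaves.
The weak stable foliation of the geodesic flow of a closed hyperbolic surface,
with any leafwise area form, has no nonzero invariant measure.
\end{numex}

\subsection{Local normal forms}\label{normal}

By Weinstein's splitting theorem \cite{We}, a point of $S_r$ has a neighborhood
which is a Poisson product $Q\times P$. Here $Q$ is an open ball in the standard
symplectic space $\rr^{2r}$, and $P$ is an open Euclidean ball with a Poisson
structure vanishing at the given point. We call $Q\times P$ a \textbf{box}. If
$T\subset P$ is the zero set of that Poisson structure, then $S_r$ meets the box
in $Q\times T$. The \textbf{plaques} $Q\times\{t\}$, $t\in T$, are open subsets
of symplectic leaves. The constant vector fields on $Q$ are Hamiltonian. Hence
an invariant measure concentrated on $S_r$ has the form $dq\times\tau$ in the
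box, where $\tau$ is a finite measure on $T$.

We also use the following case of the Marle--Guillemin--Sternberg normal form
\cite{GS,Ma}. Let a compact group $G$ act on a symplectic manifold with
equivariant moment map $\mu$, and let $x$ have trivial stabilizer. Then an
invariant neighborhood of $x$ is isomorphic to a symplectic product $Y\times D$.
Here $Y$ is a Hamiltonian $G$-manifold of dimension $\dim G+\dim G_{\mu(x)}$,
the factor $D$ is a standard ball with trivial action, and $\mu$ is the moment
map of $Y$.

\subsection{Embeddings and cut-off functions}

Let $D(R)\subset\rr^2$ denote the open disc of radius $R$. We need two embedding
theorems.

\begin{them}[Gromov \cite{Gr}, see \cite{EM}, Theorem 12.1.1]\label{gromov}
Let $(H,\omega)$ be a compact exact symplectic manifold with boundary, of
dimension $2r$, and let $f:H\to\rr^{2r+4}$ be a smooth embedding. If $df$ is
homotopic, through fibrewise injective bundle maps, to a map which preserves the
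symplectic forms, then $H$ embeds symplectically in $\rr^{2r+4}$.
\end{them}

\begin{them}[Guth \cite{Gu}]\label{guth}
There is a constant $C=C(n)\geq1$ with the following property. If
$R_1\le\dots\le R_n$ and $R'_1\le\dots\le R'_n$ satisfy $CR_1\le R_1'$ and
$CR_1\cdots R_n\le R'_1\cdots R'_n$, then $\prod D(R_i)$ embeds symplectically
in $\prod D(R'_i)$.
\end{them}

It follows that thin copies of any given shape nearly fill any symplectic
manifold.

\begin{lem}\label{filling}
Let $A\subset\rr^{2n-2}$ be a compact set of positive volume, let $W$ be a
symplectic $2n$-manifold of finite volume, and let $\eps>0$. Then there are
finitely many closed discs $D_s\subset\rr^2$ and symplectic embeddings of
neighborhoods of the sets $A\times D_s$ into $W$, with disjoint images, such
that the sets $A\times D_s$ cover $W$ up to volume $\eps$.
\end{lem}
\begin{pf}
Choose $R$ with $A\subset D(R)^{n-1}$. For $\rho\le R$ put
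$\eta=\rho^n/(CR^{n-1})$. By Theorem \ref{guth}, $D(R)^{n-1}\times D(\eta)$
embeds in $D(\rho)^n$, and it occupies the fraction $C^{-2}$ of the volume. Thus
$A\times\overline{D(\eta/2)}$ occupies a fraction $c>0$ which does not depend on
$\rho$.

Any open subset of $W$ is nearly filled by finitely many disjoint small Darboux
cubes. The inscribed polydiscs take up the fraction $(\pi/4)^n$ of these cubes.
So finitely many disjoint compact sets of the required kind cover at least the
fraction $2^{-n}c$ of the open subset. We apply this to $W$, then to the open
complement of the sets already chosen, and so on. After finitely many steps the
remaining volume is less than $\eps$. Finally we shrink the neighborhoods until
they are disjoint.
\end{pf}

The next lemma expresses the standard fact that sets of codimension two have
zero capacity.

\begin{lem}\label{capacity}
In a Riemannian manifold, let $Z$ be a finite union of compact subsets of
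submanifolds of codimension at least two. For every $\eps>0$ there is a smooth
function $\kappa$ with values in $[0,1]$, vanishing near $Z$, such that
\[
\operatorname{vol}(\supp(1-\kappa))+\int|d\kappa|^2<\eps .
\]
\end{lem}
\begin{pf}
By taking products we reduce to a compact subset of $\rr^{l}\times\{0\}$ in a
chart $\rr^{l}\times\rr^2$ with coordinates $(y,z)$. Let $\beta(y)$ be a bump
function equal to $1$ near this subset. Let $\sigma$ be a smooth step function,
equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then
$\kappa=1-\beta(y)\,\sigma(\log|z|/\log a)$ works for small $a>0$, since its
Dirichlet integral is $O(1/|\log a|)$.
\end{pf}

\section{Asymptotic Hamiltonian spaces for Poisson manifolds}

\subsection{Definition and main properties}

The homotopy types of $X$ and $S$ should play no role in an approximation
problem. We therefore allow moment maps to be cut off.

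\begin{defn}\label{asymptotic}
A \textbf{partial map} from a symplectic manifold $X$ to $S$ is a pair
$(J,\chi)$, where $J:U\to S$ is smooth on an open set $U\subset X$ and
$\chi:U\to[0,1]$ is smooth with compact support. It defines a linear map
\[
\rho:C^\infty(S)\to C^\infty(X),\qquad \rho(f)=\chi\,J^*f .
\]
A point is \textbf{good} if it has a neighborhood on which $\chi=1$ and $J$ is a
Poisson map.

Let $X$ be closed. An \textbf{asymptotic moment map} on $X$ is a sequence of
partial maps $(J_k,\chi_k)$, with images in a fixed compact subset of $S$, such
that
\begin{itemize}
\item[{\it i)}] the $m_X$-measure of the set of good points tends to $1$;
\item[{\it ii)}] $\{\rho_k(f),\rho_k(g)\}-\rho_k(\{f,g\})\to0$ in $L^2(X)$ for
all $f,g\in C^\infty(S)$.
\end{itemize}
It has \textbf{Duistermaat--Heckman measure} $\nu$ if $J_{k*}(\chi_km_X)\to\nu$
weakly.
\end{defn}

Condition {\it i)} alone imposes nothing on $\nu$, as one sees by using many
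disjoint small charts. The content lies in condition {\it ii)}, which includes
the points that are not good.

\begin{prop}\label{necessary}
The Duistermaat--Heckman measure of an asymptotic moment map is invariant. Only
condition {\it ii)} is needed for this.
\end{prop}
\begin{pf}
A Poisson bracket on a closed symplectic manifold has mean zero. Hence
$\int\{f,g\}\,d\nu=\lim\int\rho_k(\{f,g\})\,dm_X
=\lim\int\{\rho_k(f),\rho_k(g)\}\,dm_X=0$.
\end{pf}

Let $(J,\chi)$ be a partial map on any symplectic manifold, and let $\lambda$ be
a constant multiple of the Liouville measure. Let $B$ be the set of points of
$\supp\chi$ which are not good. We define the \textbf{error} by
\begin{equation}\label{error}
e(J,\chi,\lambda)=\lambda(B)+\int_{\supp\chi}
\Big(|\Delta J|^2+\sum_{l=1}^N\{J^*x_l,\chi\}^2\Big)\,d\lambda .
\end{equation}

\begin{lem}\label{criterion}
Let $(J_k,\chi_k)$ be partial maps on a closed manifold $X$, with images in a
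fixed compact set. Suppose that $e(J_k,\chi_k,m_X)\to0$ and that
$J_{k*}(\chi_km_X)$ converges to a probability measure. Then the sequence is an
asymptotic moment map.
\end{lem}
\begin{pf}
Since $\int\chi_k\,dm_X\to1$ and $m_X(B_k)\to0$, condition {\it i)} holds. We
drop the index $k$ and put $F=J^*f$ and $G=J^*g$. Then
\begin{eqnarray*}
\{\rho(f),\rho(g)\}-\rho(\{f,g\})&=&\chi^2\Delta J(df,dg)
+(\chi^2-\chi)J^*\{f,g\}\\
&&+\,\chi F\{\chi,G\}+\chi G\{F,\chi\}.
\end{eqnarray*}
The second term is bounded and vanishes outside $B$. By the chain rule, the last
two terms are bounded by a constant times $\sum_l|\{J^*x_l,\chi\}|$. So the
squared $L^2$ norm of the left side is at most a constant times the error.
\end{pf}

\subsection{Finite models of the symplectic foliation}

The main step is to approximate an invariant measure by a single symplectic
manifold, assembled from finitely many plaques. After we remove a set of
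codimension two, the boxes have no triple overlaps. The plaques can then be
glued in pairs, with no cocycle condition to satisfy.

\begin{prop}\label{model}
Let $\nu$ be an invariant probability measure concentrated on $S_r$, and let
$S'$ be a compact neighborhood of its support. Then there are a symplectic
manifold $M$ of dimension $2r$, a partial map $(J,\chi)$ on $M$ with image in
$S'$, and a multiple $\lambda$ of the Liouville measure, for which both
$e(J,\chi,\lambda)$ and the distance from $J_*(\chi\lambda)$ to $\nu$ are as
small as we wish.
\end{prop}
\begin{pf}
If $r=0$, we approximate $\nu$ by an average of point masses in $S_0$, and take
$M$ finite and $\chi=1$. Let $r\geq1$ and fix $\eps>0$. For smooth
$h:S\to[0,1]$ put
\[
\ell(h)=\nu(\supp(1-h))+\int\sum_l\{x_l,h\}^2\,d\nu .
\]
Note that $\ell(hh')\le2\ell(h)+2\ell(h')$.

\medskip
\textit{First step: removing the points of lower rank.} Let
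$u=|\Pi_S^{\,r}|^2$. Hamiltonian vector fields preserve $\Pi_S^{\,r}$, so
$|\{x_l,u\}|\le Cu$ on $S'$. Put $\chi_0=\sigma(u/a)$, where $\sigma$ is the step
function of Lemma \ref{capacity} and $a>0$. On $S'$ the brackets
$\{x_l,\chi_0\}$ are bounded independently of $a$, and they vanish where $u>2a$.
Since $u>0$ almost everywhere, we can fix $a$ so that $\ell(\chi_0)<\eps$. The
rank is at most $2r$ on $\supp\nu$. Therefore
\[
K=\supp\nu\cap\{u\geq a\}
\]
is a compact subset of $S_r$.

\medskip
\textit{Second step: holonomy.} Cover $K$ by finitely many boxes contained in
$S'$. Using a Lebesgue number of this cover, we find a finite cover of $K$ by
small boxes $\Omega_i=Q_i\times P_i$, $1\le i\le I$, with the following
properties. Each $\Omega_i$ is a relatively compact sub-box of one of the
original boxes $\hat\Omega_i$. Moreover, $\overline{\Omega}_i\subset\hat\Omega_j$
whenever $\Omega_i$ meets $\Omega_j$. Write $\nu=dq\times\tau_i$ on
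$Q_i\times T_i$.

For $i\ne j$, let $T_{ij}\subset T_i$ be the relatively open set of those $t$
whose plaque meets $\Omega_j$. Such a plaque is connected and lies in a leaf of
dimension $2r$, so it lies in a single plaque of $\hat\Omega_j$. This defines
uniformly continuous maps
\[
h_{ij}:T_{ij}\to T_{ji},\qquad h_{ji}=h_{ij}^{-1},
\]
which satisfy
\begin{equation}\label{plaques}
(Q_i\times\{t\})\cap\Omega_j=(Q_j\times\{h_{ij}(t)\})\cap\Omega_i .
\end{equation}
The changes of coordinates along plaques are symplectic and hence preserve $dq$.
Comparing the two expressions for $\nu$, we see that $h_{ij}$ carries $\tau_i$
to $\tau_j$.

\medskip
\textit{Third step: removing the triple overlaps.} Choose smooth functions
$\phi_i\geq0$ with compact support in $\Omega_i$, such that $\max_i\phi_i>2$ on
$K$. Let $\zeta:S\to[0,1]$ be smooth, equal to $1$ near $K$, and compactly
supported in $\{\max_i\phi_i>2\}$. Then $\zeta\chi_0=\chi_0$ near $\supp\nu$. For
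$c\in[0,1]^I$ put $y_i=\phi_i+c_i$. All the maps $y:S\to\rr^I$ take values in one
closed cube. Let $Z$ be the set of points of this cube which have three equal
coordinates, and let $\kappa$ be given by Lemma \ref{capacity}. If $\psi$ is the
sum of $|d\kappa|^2$ and the indicator function of $\supp(1-\kappa)$, then
\[
\int_{[0,1]^I}\int_S\psi(\phi(x)+c)\,d\nu(x)\,dc\le\int_{\rr^I}\psi ,
\]
and the right side can be made arbitrarily small. The brackets $\{x_l,\phi_i\}$
are bounded. Hence we can choose $\kappa$ so that $\ell(\kappa\circ y)<\eps$ for
a set of $c$ of positive measure. For almost every $c$ we also have
$\nu\{y_i=y_j\}=0$ for all $i\ne j$. Fix $c$ with both properties and put
\[
\chi_1=\zeta\chi_0\cdot(\kappa\circ y),\qquad\mbox{so that }\ell(\chi_1)<4\eps .
\]

The compact set $\supp\chi_1$ is disjoint from $y^{-1}(Z)$. We can therefore
choose an open neighborhood $O\subset\{\max_i\phi_i>2\}$ of $\supp\chi_1$, and
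$0<\eta<1$, with two properties. First, at no point of $O$ do three of the $y_i$
lie in an interval of length $5\eta$. Second, the closed set
\[
E=\{x\in S: |y_i(x)-y_j(x)|\le4\eta\mbox{ for some }i\neq j\}
\]
satisfies $\nu(E)<\eps$. Define
\[
U_i=\{x\in O: y_i(x)>y_j(x)-\eta\mbox{ for all }j\}.
\]
These open sets cover $O$, and no three of them meet. Since $\phi_i>0$ on $U_i$,
the set $U_i$ is relatively compact in $\Omega_i$. On $U_i\cap U_j$ we have
\begin{equation}\label{gaps}
|y_i-y_j|<\eta,\qquad |y_k-y_i|>4\eta,\quad|y_k-y_j|>4\eta\quad(k\ne i,j).
\end{equation}
All these data are now fixed. The rest of the construction depends on a
parameter $\delta>0$, which will tend to zero.

\medskip
\textit{Fourth step: replacing the holonomy by matchings.} Partition each $T_i$
into finitely many Borel cells of diameter less than $\delta$, so that every
$T_{ij}$ is a union of cells. Put $m_A=\tau_i(A)$ for a cell $A$ of $T_i$. For
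$i<j$ and cells $A\subset T_{ij}$, $A'\subset T_{ji}$, put
$m_{AA'}=\tau_i(A\cap h_{ij}^{-1}A')$. For each pair $i<j$ these numbers satisfy
\[
\sum_{A'\subset T_{ji}}m_{AA'}=m_A,\qquad
\sum_{A\subset T_{ij}}m_{AA'}=m_{A'} .
\]
This linear system has integer coefficients. So it has nonnegative rational
solutions arbitrarily close to the given one, with the same vanishing entries.
Write such a solution as $(wn_A,wn_{AA'})$, with $w>0$ and integers $n_A$,
$n_{AA'}$, and choose it so that $\sum_A|wn_A-m_A|<\delta$.

Let $F_i$ be a finite set with $n_A$ elements for each cell $A$ of $T_i$. Label
each such element $b$ by a point $t_b\in A$. For $i<j$, the equations allow us to
match the elements of $F_i$ labelled in $T_{ij}$ bijectively with the elements
of $F_j$ labelled in $T_{ji}$, using $n_{AA'}$ pairs of type $(A,A')$. If
$b'\in F_i$ is matched with $b\in F_j$, put
\[
v_{b,i}=h_{ij}(t_{b'})-t_b .
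\]
For a matched pair we have $m_{AA'}>0$, so $h_{ij}(A)$ meets $A'$. By uniform
continuity, $v_{b,i}\to0$ uniformly as $\delta\to0$. If $t_b\notin T_{ji}$, we
put $v_{b,i}=0$.

\medskip
\textit{Fifth step: gluing.} Let $\theta$ be a bump function equal to $1$ on
$[-2,2]$ and supported in $(-3,3)$. Put $\theta_{ij}=\theta((y_i-y_j)/\eta)$.
For $b\in F_j$ define $J_b:Q_j\to\hat\Omega_j$ by
\[
J_b(q)=\Big(q,\ t_b+\sum_{i<j}\theta_{ij}(q,t_b)\,v_{b,i}\Big).
\]
As $\delta\to0$, these maps become uniformly $C^1$-close to the inclusions of the
plaques. Let $M_b=J_b(Q_j)\cap U_j$. This is a closed submanifold of $U_j$, and
we give it the symplectic form of $Q_j$.

We claim that the following holds for small $\delta$. If $M_b$ meets $U_i$, with
$i\ne j$, then $b$ is matched with an element of $F_i$. Moreover, if $i<j$ and
$b'\in F_i$ is matched with $b\in F_j$, then
\begin{equation}\label{overlap}
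M_{b'}\cap U_j=(Q_i\times\{t_{b'}\})\cap U_i\cap U_j=M_b\cap U_i .
\end{equation}
To see this, let $(q,t_b)$ be sufficiently close to $U_i\cap U_j$, where
$b\in F_j$ and $i\ne j$. Then $(q,t_b)\in\Omega_i$, so $t_b\in T_{ji}$ and $b$ is
matched. By (\ref{gaps}), at this point $\theta_{ij}=1$ and $\theta_{kj}=0$ for
$k\neq i,j$. Thus
\[
J_b(q)=(q,t_b+v_{b,i})\ \mbox{ if }i<j,\qquad J_b(q)=(q,t_b)\ \mbox{ if }i>j .
\]
For small $\delta$, these formulas apply as soon as either of their two sides
lies in $U_i\cap U_j$. Together with (\ref{plaques}), this proves the claim. On
the set (\ref{overlap}) the two symplectic forms agree, because both are the
form of the leaf.

Let $M$ be the disjoint union of all the $M_b$, with matched pieces identified
along (\ref{overlap}). There are no triple overlaps, so each point is identified
with at most one other point. The inclusions define a map $J:M\to O$, and
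\[
J^{-1}(U_j)=\bigsqcup_{b\in F_j}M_b .
\]
It follows that $M$ is a Hausdorff symplectic manifold and that $J:M\to O$ is
proper. Put $\chi=J^*\chi_1$, which has compact support. Let $\lambda$ be $w$
times the Liouville measure $dq$.

\medskip
\textit{Sixth step: estimates.} For $g$ continuous with compact support in
$U_j$, we have, as $\delta\to0$,
\[
\int_MJ^*g\,d\lambda=w\sum_{b\in F_j}\int_{Q_j}g(J_b(q))\,dq
\longrightarrow\int_{T_j}\int_{Q_j}g(q,t)\,dq\,d\tau_j=\int g\,d\nu .
\]
By a partition of unity, the same limit holds for every continuous $g$ with
compact support in $O$. In particular $J_*(\chi\lambda)\to\chi_1\nu$, and this
measure is within $4\eps$ of $\nu$.

The $C^1$-closeness gives $\Delta J\to0$ uniformly. Consequently
$\{J^*x_l,\chi\}-J^*\{x_l,\chi_1\}\to0$ uniformly. For small $\delta$, near any
point of $M$ lying outside $J^{-1}(E)$, all the $\theta_{ij}$ in the formula for
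$J_b$ vanish. There $J$ is the inclusion of a plaque, which is a Poisson map. So
the set $B$ in (\ref{error}) lies over the compact set
$\supp\chi_1\cap(E\cup\supp(1-\chi_1))$. We conclude that
\[
\limsup_{\delta\to0}\,e(J,\chi,\lambda)\le\nu(E)+\ell(\chi_1)<5\eps .
\]
Since $\eps$ was arbitrary, the proposition follows.
\end{pf}

\subsection{Existence}

We now transplant these models into a given symplectic manifold.

\begin{them}\label{existence}
Let $S$ be a Poisson manifold and $\nu$ a compactly supported probability measure
on $S$. Suppose that the rank is at most $2r_0$ on $\supp\nu$, and let $X$ be
any closed symplectic manifold of dimension $2n\geq2r_0+6$. Then $\nu$ is the
Duistermaat--Heckman measure of an asymptotic moment map on $X$ if and only if
$\nu$ is invariant.
\end{them}
\begin{pf}
One implication is Proposition \ref{necessary}. Let $\nu$ be invariant, and fix
a compact neighborhood $S'$ of its support. By Lemma \ref{criterion} it suffices
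to find partial maps from $X$ into $S'$ with arbitrarily small error and with
push-forward measure arbitrarily close to $\nu$. Choose disjoint open sets
$W_r\subset X$ with $m_X(W_r)$ close to $\nu(S_r)$. We may treat each of them
separately, with both measures normalized. So we assume that $\nu$ is
concentrated on one $S_r$, with $r\le r_0$, and we work in an open set
$W\subset X$. Take $(M,J,\chi,\lambda)$ from Proposition \ref{model}.

We first arrange that a neighborhood of $\supp\chi$ embeds in $\rr^{2n-2}$ with
trivial normal bundle. This is clear if $r=0$, so let $r\geq1$. Triangulate $M$
smoothly. Apply Lemma \ref{capacity} to the finitely many closed simplices of
codimension at least two which meet $\supp\chi$, and multiply $\chi$ by the
resulting function. This changes $J_*(\chi\lambda)$ by an arbitrarily small
amount. It at most doubles the error, up to an arbitrarily small term.

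Now $\supp\chi$ misses the skeleton of codimension two. Using the dual handle
decomposition, we see that it lies in the interior of a compact handlebody
$H\subset M$ with handles of index $0$ and $1$ only. This orientable handlebody
embeds smoothly in $\rr^{2r+4}$. It has the homotopy type of a graph, so its
symplectic form is exact and all symplectic vector bundles over it are trivial.
The manifold of $2r$-frames in $\rr^{2r+4}$ is simply connected, so any two
fibrewise injective maps $TH\to\rr^{2r+4}$ are homotopic. By Theorem
\ref{gromov}, $H$ embeds symplectically in $\rr^{2r+4}\subset\rr^{2n-2}$, and its
symplectic normal bundle is trivial.

By the symplectic neighborhood theorem, there is a small closed ball $B_0$ of
dimension $2n-2-2r$ such that a neighborhood of $A=\supp\chi\times B_0$, with the
product form, embeds in $\rr^{2n-2}$. By Lemma \ref{filling}, finitely many
disjoint copies
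\[
\supp\chi\times B_0\times D_s
\]
fill $W$ up to an arbitrarily small volume. Choose smooth functions $\beta_s$
with values in $[0,1]$ and with compact support in the interior of
$B_0\times D_s$, equal to $1$ on open sets of nearly full volume. On a
neighborhood of each copy define
\[
\tilde J(x,z)=J(x),\qquad\tilde\chi(x,z)=\chi(x)\beta_s(z).
\]
The projection to $M$ is a Poisson map. Hence $\Delta\tilde J(x,z)=\Delta J(x)$
and $\{\tilde J^*x_l,\tilde\chi\}=\beta_s\{J^*x_l,\chi\}$. On each copy the
coordinate $x$ is distributed according to $\lambda$, restricted to $\supp\chi$
and normalized. The mass $\lambda(\supp\chi)$ is close to $1$, because
$\int\chi\,d\lambda$ is close to $1$ and $\lambda(B)$ is small. Thus
$(\tilde J,\tilde\chi)$ has arbitrarily small error, and its push-forward measure
is arbitrarily close to $\nu$.
\end{pf}

\begin{rmk}
A Poisson map from $X$ cannot reach a point of rank greater than $\dim X$. So if
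the rank $2r_0$ is attained on $\supp\nu$, the condition $\dim X\geq2r_0$ is
necessary.
\end{rmk}

Connes' problem can be phrased in terms of trace inequalities for matrices
\cite{KS}. Here is the corresponding consequence of Theorem \ref{existence}.

\begin{cor}
Let $\Phi(u,p)$ be a continuous function on $\rr^k\times\wedge^2\rr^k$, with at
most quadratic growth in $p$, locally uniformly in $u$. Suppose that on one
closed symplectic manifold $X$ the inequality
\[
\int_X\Phi\big(F_i,\{F_i,F_j\}\big)\,dm_X\geq0
\]
holds for all $F_1,\dots,F_k\in C^\infty(X)$. Then the same inequality holds on
every Poisson manifold of rank at most $\dim X-6$, for every invariant
probability measure.
\end{cor}
\begin{pf}
Given $f_1,\dots,f_k\in C^\infty(S)$, take $F_i=\rho(f_i)$ along an asymptotic
moment map. At good points the integrand is the pull-back of
$\Phi(f_i,\{f_i,f_j\})$. The other points contribute $o(1)$. Indeed, their
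measure tends to zero, the $F_i$ are bounded, and each $\{F_i,F_j\}$ is the sum
of a bounded function and a function tending to zero in $L^2$.
\end{pf}

\section{Approximate Hamiltonian spaces for compact groups}

In this section $G$ is a compact connected semisimple Lie group, and $\g$ carries
an invariant inner product. For $\mu:X\to\g^*$ and $\xi\in\g$ we write
$\mu^\xi=\langle\mu,\xi\rangle$.

\subsection{Uniformly approximate moment maps}

\begin{defn}\label{uniform}
A smooth map $\mu:X\to\g^*$ is an \textbf{$\eps$-moment map} if
\[
\big|\{\mu^{\xi_1},\{\mu^{\xi_2},\dots,\mu^{\xi_p}\}\dots\}-\mu^{\zeta}\big|
\le\eps|\zeta|,\qquad\zeta=[\xi_1,[\xi_2,\dots,\xi_p]\dots],
\]
at every point, for all $p\geq2$ and all $\xi_1,\dots,\xi_p\in\g$.
\end{defn}

The case $p=2$ alone shows that a sequence of such maps with $\eps\to0$ satisfies
the bracket condition which defines a pseudo-representation in \cite{Hu}.

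Fix a unitary representation $V$ of $G$, with quadratic moment map $\mu_V$, which
has a free orbit and for which the image of the unit ball under $\mu_V$ contains
a neighborhood of $0$. For instance, we may take the cotangent bundle of a real
representation with a free orbit, since $\mu_V$ vanishes and is a submersion at
the free points of the zero section. By the principal orbit theorem, almost every
point of $V$ has trivial stabilizer. Put
\[
d(G)=\dim_\rr V+\dim G+\operatorname{rank}G+2 .
\]
For $G=SU(2)$ we can take $V={\mathbb C}^2$, which gives $d(G)=10$. Given
$\eps>0$, let $V_\eps\subset V$ be the open ball about $0$ on which
$\sup|\mu_V|=\eps$.

\begin{defn}
A \textbf{tube} for a smooth map $\mu:X\to\g^*$ is an open subset of $X$
identified with a symplectic product $Y\times D$, where
\begin{itemize}
\item[{\it i)}] $D$ is an open subset of a symplectic vector space of dimension
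at least $\dim_\rr V+2$;
\item[{\it ii)}] $Y$ is a Hamiltonian $G$-manifold with equivariant moment map
$\mu_Y$, and $\mu(y,z)=\mu_Y(y)$.
\end{itemize}
\end{defn}

The actions on different tubes agree, since they are generated by $\mu$. So $G$
acts on the union of all tubes, and each orbit has a basis of neighborhoods
consisting of tubes.

However small $D$ is, Lemma \ref{filling} provides an open subset
$V_\eps\times D'\subset D$ with the product symplectic form. To obtain it, we
take for $A$ the product of $\overline{V}_\eps$ with a closed ball. If $D$ has
finite volume, this subset can be chosen to fill at least half of it.

\begin{lem}\label{step}
Let $\dim X\geq d(G)$, let $\mu$ be an $\eps$-moment map on $X$, and let
$Y\times V_\eps\times D'$ lie in a tube as above. Let $\chi$ be a smooth function
on this set with values in $[0,1]$ and compact support, which is invariant under
the separate actions of $G$ on $Y$ and on $V_\eps$. Put $\mu'=\mu+\chi\mu_V$.
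Then
\begin{itemize}
\item[{\it i)}] $\mu'$ is an $\eps$-moment map, with the same $\eps$;
\item[{\it ii)}] almost every interior point of $\{\chi=1\}$ lies in a tube for
$\mu'$;
\item[{\it iii)}] a point outside $\supp\chi$ which lies in a tube for $\mu$ also
lies in a tube for $\mu'$;
\item[{\it iv)}] $\mu(X)\subset\mu'(X)$.
\end{itemize}
\end{lem}
\begin{pf}
The function $\chi$ Poisson commutes with the components of $\mu_Y$ and of
$\mu_V$, and these two sets of components commute with each other. Hence
\[
\{\mu_Y^\xi+\chi\mu_V^\xi,\ \mu_Y^\zeta+\chi^p\mu_V^\zeta\}
=\mu_Y^{[\xi,\zeta]}+\chi^{p+1}\mu_V^{[\xi,\zeta]} .
\]
By induction, on $Y\times V_\eps\times D'$ the difference in Definition
\ref{uniform} equals $(\chi^p-\chi)\mu_V^\zeta$. Its absolute value is at most
$\eps|\zeta|$. Outside $\supp\chi$ nothing has changed. This proves {\it i)}.

On the interior of $\{\chi=1\}$, the map $\mu'$ is the moment map of the diagonal
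action. This action is free almost everywhere, and $\mu'$ is a submersion at the
free points. So almost every point is free and is mapped to a regular element of
$\g^*$. At such a point the normal form of Section \ref{normal} has a trivial
factor of dimension
\[
\dim X-\dim G-\operatorname{rank}G\geq\dim_\rr V+2 .
\]
This proves {\it ii)}. Statement {\it iii)} holds because $\supp\chi$ is compact
and invariant under the old action. Statement {\it iv)} holds because
$\supp\chi$ contains no slice $\{y\}\times D$.
\end{pf}

\subsection{Moment images and measures}

Lemma \ref{step} can be applied any number of times, and neither the error nor
the dimension grows.

\begin{them}\label{images}
For a nonempty compact set $K\subset\g^*$, the following are equivalent.
\begin{itemize}
\item[{\it i)}] $K$ is the Hausdorff limit of the images of $\eps_k$-moment maps
on closed connected symplectic manifolds, with $\eps_k\to0$.
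\item[{\it ii)}] $K$ is connected and invariant under the coadjoint action.
\end{itemize}
In this case all the maps can be taken on ${\cal O}\times W$, where ${\cal O}$ is
any coadjoint orbit in $K$ and $W$ is any closed connected symplectic manifold of
dimension at least $d(G)$. If $0\in K$, they can be taken on $W$ itself.
\end{them}
\begin{pf}
A Hausdorff limit of compact connected sets is connected. Let $\mu$ be an
$\eps$-moment map on a closed manifold. Along the flow of $\mu^\xi$, the map
$\mu$ satisfies the linear equation of the coadjoint flow of $\xi$ up to
$O(\eps)$. So for bounded times the coadjoint flow moves the image of $\mu$ into
an $O(\eps)$-neighborhood of itself. Hence {\it i)} implies {\it ii)}.

Conversely, assume {\it ii)} and fix $\eps>0$. Choose $0<\gamma<\eps$ such that
$\mu_V(V_\eps)$ contains the ball of radius $2\gamma$ about $0$. Since $K$ is
compact and connected, there is a finite sequence $\alpha_0,\dots,\alpha_L$ in
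$K$ which is $\eps$-dense in $K$, with $\alpha_0\in{\cal O}$ and
$|\alpha_{j+1}-\alpha_j|<\gamma$. We construct $\eps$-moment maps $\mu_j$ on
$X={\cal O}\times W$, with increasing images contained in the
$2\eps$-neighborhood of $K$, and points $p_j$ lying in tubes for $\mu_j$, such
that
\[
|\mu_j(p_j)-\alpha_j|<\gamma .
\]

Let $\mu_0$ be the projection to ${\cal O}$, and let $p_0$ lie over $\alpha_0$.
The product of ${\cal O}$ with a Darboux ball is a tube around $p_0$.

Suppose that $p_j=(y,z)$ lies in a tube $Y\times D$ for $\mu_j$. Since $K$ is
invariant, we may shrink $Y$ to an invariant neighborhood of $y$ whose moment
image is within $\eps$ of $K$. Choose $V_\eps\times D'\subset D$, a point
$z'\in D'$, and $v\in V_\eps$ with
\[
\mu_Y(y)+\mu_V(v)=\alpha_{j+1}.
\]
Apply Lemma \ref{step} with a function $\chi$ equal to $1$ near $(y,v,z')$, and
call the result $\mu_{j+1}$. Its new values are within $2\eps$ of $K$. By part
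{\it ii)} of the lemma, we can choose $p_{j+1}$ arbitrarily close to $(y,v,z')$.

The image of $\mu_L$ comes within $\gamma$ of every $\alpha_j$. Its Hausdorff
distance from $K$ is therefore at most $2\eps$.
\end{pf}

In this proof the maps differ from $\mu_0$ on sets that may have very small
volume. By performing many steps in parallel, we can move nearly all of the
volume.

\begin{them}\label{measures}
Let $X$ be a closed symplectic manifold of dimension at least $d(G)$. Every
compactly supported probability measure on $[0,\infty)$ is the weak limit of the
distributions of $|\mu_k|$, for some uniformly bounded $\eps_k$-moment maps
$\mu_k$ on $X$ with $\eps_k\to0$. If $G=SU(2)$, then every invariant probability
measure on $\g^*$ is the weak limit of $\mu_{k*}m_X$ for such a sequence.
\end{them}
\begin{pf}
Let $W\subset X$ be open, and let $R,\eps>0$. We construct an $\eps$-moment map,
compactly supported in $W$, such that $|\mu|\le R+\eps$ everywhere and
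$|\mu|\geq R$ on $W$ outside a set of measure $2\eps$. The first assertion then
follows by using finitely many disjoint sets $W$ with suitable values of $R$.

Start with $\mu=0$, for which every point of $W$ lies in a tube. At any stage,
let $U$ be the set of points of $W$ which lie in a tube contained in $W$ and
satisfy $|\mu|<R$. It is open and invariant. If $m_X(U)<\eps$, we stop.
Otherwise we perform the following round.

First we choose finitely many disjoint tubes in $U$ which fill at least half of
its volume. To see that this is possible, note that an invariant open subset of a
tube $Y\times D$ is a countable disjoint union of Borel products $Y'\times D''$
with $Y'$ invariant. So it is nearly filled by finitely many disjoint compact
products of this form. We apply this successively to finitely many tubes which
nearly cover $U$, each time removing the compact sets already chosen. Then we
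thicken the compact products to disjoint tubes.

In each of these tubes choose $Y\times V_\eps\times D'$ filling at least half of
the volume, and apply Lemma \ref{step}. Take $\chi=1$ on an open subset of nearly
full volume in $Y\times V_\eps\times D'$. By parts {\it ii)} and {\it iii)} of
the lemma, we can arrange that the points which cease to lie in a tube during the
$j$-th round have measure less than $2^{-j}\eps$. The bound $|\mu|\le R+\eps$ is
preserved.

Since $\g$ is semisimple, $\mu_V$ has mean zero on each orbit in $V$. The cross
term in $|\mu+\chi\mu_V|^2$ therefore integrates to zero. Summing over the
tubes, we get
\[
\int|\mu'|^2\,dm_X-\int|\mu|^2\,dm_X=\sum\int\chi^2|\mu_V|^2\,dm_X
\geq\frac{c\,\eps}{8},
\]
where $c>0$ is the mean of $|\mu_V|^2$ over $V_\eps$. The integral of $|\mu|^2$
cannot exceed $(R+\eps)^2$. So the process stops after finitely many rounds, and
the resulting map has the required properties.

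By Proposition \ref{necessary}, every limit point of the measures $\mu_{k*}m_X$
is invariant. For $SU(2)$ an invariant measure is determined by the distribution
of the norm. This proves the second assertion.
\end{pf}

\begin{rmk}
For groups of rank at least two, we do not know whether every invariant measure
can be obtained with uniformly small error. Theorem \ref{existence} gives all of
them with error small in $L^2$.
\end{rmk}

\begin{numex}
Let $G$ have rank at least two. Let $K$ be the union of the coadjoint orbits
through a connected, compact, nonconvex subset of a Weyl chamber. By Kirwan's
theorem \cite{Ki}, the images of moment maps on closed connected manifolds stay
at a positive Hausdorff distance from $K$. So the maps of Theorem \ref{images}
stay at a positive uniform distance from every moment map, even if the symplectic
form is allowed to change.
\end{numex}

\begin{numex}
On a symplectic torus the only moment map with values in $\g^*$ is zero, since a
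nontrivial circle action on a torus has no fixed points. Nevertheless, Theorems
\ref{images} and \ref{measures} apply to all symplectic tori of dimension at
least $d(G)$. By Humili\`ere's theorem \cite{Hu}, the resulting sequences cannot
converge uniformly to a nonzero smooth map.
\end{numex}

\begin{numex}
Give $G$ its standard Poisson--Lie structure. Ginzburg and Weinstein \cite{GW}
proved that there is a Poisson diffeomorphism $\g^*\to G^*$. We compose it with
the maps of Theorem \ref{images}. It follows that every compact connected union
of dressing orbits in $G^*$ is a limit of images of maps which satisfy Lu's
Poisson condition \cite{Lu} with defect tending uniformly to zero.
\end{numex}

\begin{numex}
Let $G$ be simply connected, and identify $\g^*$ with $\g$. By \cite{BC}, a
quasi-Hamiltonian space is a triple $(X,\omega',\Phi:X\to G)$ with three
properties: $d\omega'$ is the pull-back of the Cartan $3$-form,
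$\ker\omega'\cap\ker d\Phi=0$, and $\Phi$ pushes the graph of $\omega'$ forward
to the Cartan--Dirac structure.

Let $\g_0$ be the union of the adjoint orbits through the open alcove. There is a
$2$-form $\varpi$ on $\g_0$ whose differential is the pull-back of the Cartan
$3$-form, and such that $\exp$ identifies the gauge transform of the Lie--Poisson
structure by $\varpi$ with the Cartan--Dirac structure \cite{ABM,AMM}. Let
$K\subset\g_0$ be compact, connected and invariant, and take maps $\mu$ on
$(X,\omega)$ from Theorem \ref{images}. Then
$(X,\omega+\mu^*\varpi,\exp\circ\mu)$ has the first two properties exactly, and
the third one up to an error tending uniformly to zero. Shrinking the alcove
towards an interior point shows that every compact connected union of conjugacy
classes is a limit of sets $\exp K$. Thus every such union is a limit of images
of approximate group valued moment maps.
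\end{numex}

\begin{thebibliography}{99}
\small

\bibitem{ABM} A. Alekseev, H. Bursztyn, E. Meinrenken, Pure spinors on Lie
groups, {\em Ast\'erisque} {\bf 327} (2009).

\bibitem{AK} A. Alekseev, Y. Kosmann-Schwarzbach, Manin pairs and moment maps,
{\em J. Differential Geom.} {\bf 56} (2000).

\bibitem{AMM} A. Alekseev, A. Malkin, E. Meinrenken, Lie group valued moment
maps, {\em J. Differential Geom.} {\bf 48} (1998).

\bibitem{BC} H. Bursztyn, M. Crainic, Dirac structures, momentum maps, and
quasi-Poisson manifolds, in {\em The breadth of symplectic and Poisson
geometry}, Birkh\"auser, 2005.

\bibitem{BIS} H. Bursztyn, D. Iglesias Ponte, P. \v{S}evera, Courant morphisms
and moment maps, {\em Math. Res. Lett.} {\bf 16} (2009).

\bibitem{CV} F. Cardin, C. Viterbo, Commuting Hamiltonians and Hamilton--Jacobi
multi-time equations, {\em Duke Math. J.} {\bf 144} (2008).

\bibitem{DH} J. J. Duistermaat, G. J. Heckman, On the variation in the
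cohomology of the symplectic form of the reduced phase space, {\em Invent.
Math.} {\bf 69} (1982).

\bibitem{EL} G. Elek, G. Lippner, Sofic equivalence relations, {\em J. Funct.
Anal.} {\bf 258} (2010).

\bibitem{EM} Y. Eliashberg, N. Mishachev, {\em Introduction to the
$h$-principle}, Amer. Math. Soc., 2002.

\bibitem{GW} V. L. Ginzburg, A. Weinstein, Lie--Poisson structure on some
Poisson Lie groups, {\em J. Amer. Math. Soc.} {\bf 5} (1992).

\bibitem{Gr} M. Gromov, {\em Partial differential relations}, Springer, 1986.

\bibitem{GS} V. Guillemin, S. Sternberg, A normal form for the moment map, in
{\em Differential geometric methods in mathematical physics}, Reidel, 1984.

\bibitem{Gu} L. Guth, Symplectic embeddings of polydisks, {\em Invent. Math.}
{\bf 172} (2008).

\bibitem{Hu} V. Humili\`ere, Hamiltonian pseudo-representations, {\em Comment.
Math. Helv.} {\bf 84} (2009).

\bibitem{IX} D. Iglesias Ponte, P. Xu, Hamiltonian spaces for Manin pairs over
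manifolds, arXiv preprint, 2008.

\bibitem{IKP} L. Ioos, D. Kazhdan, L. Polterovich, Almost representations of
algebras and quantization, arXiv:2005.11693.

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen,
MIP$^*$=RE, arXiv:2001.04383.

\bibitem{Ka} D. Kazhdan, On $\eps$-representations, {\em Israel J. Math.}
{\bf 43} (1982).

\bibitem{Ki} F. Kirwan, Convexity properties of the moment mapping, III,
{\em Invent. Math.} {\bf 77} (1984).

\bibitem{KS} I. Klep, M. Schweighofer, Connes' embedding conjecture and sums of
Hermitian squares, {\em Adv. Math.} {\bf 217} (2008).

\bibitem{Lu} J.-H. Lu, Momentum mappings and reduction of Poisson actions, in
{\em Symplectic geometry, groupoids, and integrable systems}, Springer, 1991.

\bibitem{Ma} C.-M. Marle, Mod\`ele d'action hamiltonienne d'un groupe de Lie sur
une vari\'et\'e symplectique, {\em Rend. Sem. Mat. Univ. Politec. Torino}
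{\bf 43} (1985).

\bibitem{Vo} D. Voiculescu, A note on quasi-diagonal $C^*$-algebras and
homotopy, {\em Duke Math. J.} {\bf 62} (1991).

\bibitem{We} A. Weinstein, The local structure of Poisson manifolds,
{\em J. Differential Geom.} {\bf 18} (1983).

\bibitem{Za} F. Zapolsky, On almost Poisson commutativity in dimension two,
arXiv:1004.0870.

\end{thebibliography}

\end{document}
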